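# Termination of the mobility bands of quantum droplets in periodic lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations indicate that odd (on-site) and even (inter-site) quantum droplets in an optical lattice take turns in being mobile as the number of particles $N$ grows. We prove that in one dimension this sequence ends. For a shallow lattice of depth $V_0$ we locate all bands of translational instability. Their width decreases linearly with $N$, and they close at an explicit value $N_*\propto1/V_0$. The anti-Vakhitov-Kolokolov criterion fails beyond $2N_*/\pi$. At finite depth, every sufficiently large $N$ supports both a stable odd and a stable even droplet. Their energy difference tends to zero, but the energy needed to move them does not. For the period and nonlinearities used in the simulations, this holds at all depths except possibly a discrete set. The cause is pinning of the droplet edge, which we establish without perturbation theory. In two dimensions we prove, for shallow lattices, that stability is exchanged separately along each axis.

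*Keywords:* quantum droplets, optical lattices, Peierls-Nabarro barrier, front pinning

---

*Introduction.* Quantum droplets (QDs) are self-bound states of Bose mixtures in which the Lee-Huang-Yang correction balances the mean-field interaction [1–3]. A large QD resembles a drop of liquid, with a nearly uniform bulk and a thin edge. In an optical lattice its motion is opposed by the Peierls-Nabarro (PN) barrier, commonly estimated as the energy difference between the on-site and inter-site states.

Kartashov and Zezyulin [4] found numerically that this difference changes sign repeatedly as $N$ grows. Near each crossing the odd and even QDs exchange stability, and the unstable one travels after a weak kick. The stable intervals obey the anti-Vakhitov-Kolokolov (anti-VK) rule $d\mu/dN>0$. In two dimensions they observed a similar alternation along each lattice axis.

Later analytical work has concerned discrete models, treating multistability [5], exponentially weak pinning [6] and stability at weak coupling [7]. For discrete solitons, the energy difference was already known to underestimate the barrier [8,9]. Multistability of QDs in the continuous model was seen numerically in [10]. The assembly of localized states from two pinned fronts is the mechanism of homoclinic snaking [11–13], and conservation laws are known to reshape the snakes [14]. Rigorous gluing results for periodic media assume nondegenerate fronts [15]. These works do not decide whether the edge of a QD is pinned in the continuous model, where the bands lie, or whether they continue indefinitely.

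In this paper we answer these questions. The bulk of a long droplet is soft, so it can absorb extra particles while both edges stay in their preferred positions. This limits the alternation to a finite range of $N$, which we compute for shallow lattices. For lattices of any depth we use minimal fronts in the manner of Aubry-Mather theory [16,17], and we prove that they are pinned. For discrete models this can be obtained from Ushiki's theorem on entire maps [18]. That theorem does not apply here, because solutions of the stationary equation blow up at finite distance.

*Mobility in 1D.* The model of [2,4] is
$$i\Psi_t=-\tfrac12\Psi_{xx}-V_0\cos(2\kappa x)\Psi-g|\Psi|\Psi+\delta|\Psi|^2\Psi .$$
With $k_0=2g/(3\sqrt\delta)$ and $\Psi=(2g/3\delta)\,u(k_0x,k_0^2t/2)$ it becomes
$$iu_t=-u_{xx}+W(x)u-3|u|u+2|u|^2u. \tag{1}$$
Here $W=-\varepsilon\cos Kx$, $\varepsilon=2V_0/k_0^2$, $K=2\kappa/k_0$, and the period is $\ell=2\pi/K$. The values $g=1$, $\delta=0.4$, $\kappa=2$ of [4] give $\ell\approx1.66$ and $\varepsilon=1.8V_0$. Equation (1) is globally well posed in $H^1$ and conserves
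$$N=\int|u|^2dx,\qquad E=\int\left(|u'|^2+W|u|^2-2|u|^3+|u|^4\right)dx .$$
The norm of $\Psi$ is $k_0N/\delta$.

Stationary QDs $e^{-i\mu t}u(x)$ with $u>0$ solve
$$u''=(W-\mu)u-3u^2+2u^3. \tag{2}$$
Odd QDs are symmetric about a site $x\in\ell\mathbb Z$, and even QDs about a midpoint between sites. Their perturbations are governed by
$$L_+=-\partial_x^2+W-\mu-6u+6u^2,\qquad L_-=-\partial_x^2+W-\mu-3u+2u^2 .$$

We call a QD *stable* if $L_+$ is positive definite on functions orthogonal to $u$. This implies orbital stability [19]. We call it *unstable* if it has an exponentially growing antisymmetric (translational) mode. Since $L_->0$ on antisymmetric functions, this happens exactly when $L_+$ has a negative antisymmetric eigenvalue. Following the correspondence observed in [4], a *mobility band* is an interval of $N$ in which a family has no stable member.

Without the lattice, the QDs [2] can be labelled by their half-width $R>1$:
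$$u=\frac{k\sinh kR}{\cosh kx+\cosh kR},\quad k=\tanh kR,\quad \mu=-k^2,\quad N=2k(R-1). \tag{3}$$
Put $\theta=\arctan K$. For integers $n$ with $R_n=(\theta+n\pi)/K>1$, let $N_n$ be the norm of (3) at $R=R_n$. Then $N_{n+1}-N_n\to\ell$. Define
$$N_*=\frac{\sinh\pi K}{2\varepsilon K^2\sqrt{1+K^2}} . \tag{4}$$

**Theorem 1.** *Fix $K$ and let $\varepsilon\to0^+$. Outside a fixed neighbourhood of $N=0$, the odd and even families that continue (3) extend to $N=\infty$ and consist of alternating stable and unstable arcs.*

*(a) The $n$-th stable arc belongs to the odd family for even $n$, and to the even family for odd $n$. Along it, $N$ increases*
$$\text{from}\quad N_n\Big(1-\frac{\ell}{2N_*}\Big)+o(1)\quad\text{to}\quad N_{n+1}\Big(1+\frac{\ell}{2N_*}\Big)+o(1), \tag{5}$$
*uniformly for $N_n\le C/\varepsilon$, with any fixed $C$.*

*(b) For $1\ll N<N_*$ the mobility bands have width $\ell(1-N/N_*)+o(1)$. There are $(1+o(1))N_*/\ell$ bands in total, and none beyond $(1+o(1))N_*$.*

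*(c) $N$ is monotonic along both families up to $(2/\pi+o(1))N_*$. Beyond $(2/\pi+o(1))N_*$, every unstable arc contains QDs with $d\mu/dN>0$, so the anti-VK criterion fails.*

The theorems are proved in the Supplementary material. The mechanism is as follows. As an edge crosses a cell, it makes $\mu$ oscillate by $O(\varepsilon)$. The bulk responds by changing its norm by $O(\varepsilon N)$. This stretches the stable arcs until they overlap.

Inserting $V_0=2$ into (4) gives about $10^2$ bands, ending at a norm near $5\times10^2$ in the units of [4]. This is only an extrapolation, since that depth is not small. It lies well above the largest profile shown there, whose norm is $45.4$.

We now drop the smallness assumption and let $W$ be any smooth, even, $\ell$-periodic function. Let $\mu_*$ be the minimum of $E/N$ over functions on the half-cell $[0,\ell/2]$. A positive minimizer extends by reflection to a periodic solution $p$ of (2), which describes bulk liquid in equilibrium with vacuum. The lattice is *regular* if $p$ is unique and $L_+[p]$ is positive definite on the half-cell with Neumann conditions.

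Put $\Omega=E-\mu_*N$, summed over half-cells. A *wall* is a function that approaches $p$ at $-\infty$ and $0$ at $+\infty$ in the $H^1$ sense. Let $\sigma$ be the infimum of $\Omega$ over walls. The lattice is *pinning* if some $s_*\in(0,p(0))$ is not the value at $x=0$ of any wall with $\Omega=\sigma$. We then call a site $x\in\ell\mathbb Z$ *occupied* when $|u(x)|>s_*$. Let $E_{\min}(N)$ be the infimum of $E$ at fixed $N$.

**Theorem 2.** *For a regular pinning lattice there are $\eta>0$ and $N_0$ such that the following holds for every $N\ge N_0$.*

*(a) A solution of (1) with norm $N$ and energy below $E_{\min}(N)+\eta$ keeps the same nonempty set of occupied sites for all time.*

*(b) There are a stable odd QD and a stable even QD of norm $N$. Both have energy $E_{\min}(N)+o(1)$ as $N\to\infty$.*

Thus the odd-even energy difference tends to zero, while the PN barrier stays at least $\eta$. A kick $e^{i\alpha x}$ adds the energy $N\alpha^2$. For large $N$, neither QD ever leaves its sites if $N\alpha^2<\eta/2$, even where their energies coincide. The next theorem verifies the hypotheses.

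**Theorem 3.**

*(a) If $W$ is nondecreasing on $[0,\ell/2]$ and $\ell\le1.8$, the lattice is regular, whatever its depth.*

*(b) A regular nonconstant lattice with mean $\overline W$ is pinning if*
$$\Big|\int_x^y(W-\overline W)\,dx'\Big|<\tfrac12\quad\text{for all }x,y. \tag{6}$$

*(c) The lattice $-\varepsilon\cos Kx$ with $\ell\le1.8$ is pinning for $0<\varepsilon<K/4$. It is also pinning for all larger $\varepsilon$, outside a set with no finite accumulation point.*

Part (b) is an exact statement. It covers short periods, where the first-order pinning force is exponentially small, and it shows that no choice of lattice shape within this class removes the pinning. For the $g,\delta,\kappa$ of [4], Theorem 2 holds for $0<V_0<0.52$ and at all larger depths, except possibly isolated ones.

*Mobility in 2D.* The planar model of [2,4] is
$$i\Psi_t=-\tfrac12\Delta\Psi+V\Psi+2|\Psi|^2\Psi\ln(2|\Psi|^2),\qquad V=-V_0(\cos2\kappa x+\cos2\kappa y).$$
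Free radial QDs $\phi_\mu$ exist for $\mu_0<\mu<0$, where $\mu_0=-1/(2\sqrt e)$. Put $S(\mu)=\iint\phi_\mu^2\cos2\kappa x\,dx\,dy$. Here we use the standard effective-potential reduction [20].

**Proposition.** *Fix $\mu$ with $S(\mu)\ne0$. For small $V_0>0$ there are QDs centred at $(X,Y)$, with $X,Y\in\{0,\pi/2\kappa\}$. The translational mode along $x$ is unstable exactly when $S\cos2\kappa X<0$, and likewise along $y$. For all $\kappa$ outside a discrete set, $S$ changes sign infinitely often as $\mu\to\mu_0$.*

*Proof.* Write the free equation as $\Delta\phi+G(\phi)=0$, where $G$ has simple zeros $0<a_1<a_2$. By Theorem 1 of [21], the positive radial solution is unique and $\ker L_+$ is spanned by $\partial_x\phi,\partial_y\phi$, provided that for every $\tau>1$ the function $\phi G'-\tau G$ has exactly one root in $(0,a_2)$, lying in $(a_1,a_2)$. With $\varrho=2\phi^2$,
$$G'-\tau G/\phi=2(\tau-1)|\mu|+2\varrho\,[(\tau-3)\ln\varrho-2].$$
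This function is convex or concave in $\varrho$, positive at $\phi=0$ and $a_1$, and negative at $a_2$. The condition therefore holds.

The implicit function theorem, applied to functions symmetric about $(X,Y)$ in both coordinates, gives the QDs $\psi$. From $L_+\partial_x\psi=-V_x\psi$, the lowest eigenvalue of $L_+$ that is antisymmetric in $x$ equals
$$2\kappa^2V_0S\cos(2\kappa X)/\|\partial_x\phi_\mu\|^2+o(V_0).$$
This proves the criterion.

By Theorem 4 of [21] and the remark following it, $\phi_\mu(r)-U(r-R_\mu)\to0$ uniformly as $\mu\to\mu_0$. Here $U$ is the planar front, and $R_\mu\to\infty$ depends continuously on $\mu$. The profiles are decreasing, and comparison gives $\phi_\mu\le Ce^{-c(r-R_\mu)}$. Hence
$$S=\frac\pi\kappa\int_0^\infty rJ_1(2\kappa r)(-\phi_\mu^2)'dr=c_\kappa\sqrt{R_\mu}\,\Big\{\mathrm{Re}\big[e^{i(2\kappa R_\mu-3\pi/4)}Z(\kappa)\big]+o(1)\Big\},$$
where $c_\kappa>0$ and $Z=\int e^{2i\kappa t}(-U^2)'dt$. Since $Z$ is analytic and $Z(0)>0$, its zeros are isolated. ∎

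An even-odd QD is therefore unstable along exactly one axis, and this axis switches at each sign change of $S$. The identity $L_+\partial_\mu\phi_\mu=\phi_\mu$ shows that the lattice shifts the norm by $V_0S'(\mu)(\cos2\kappa X+\cos2\kappa Y)+o(V_0)$. To first order, all three $N(\mu)$ curves thus meet at the zeros of $S'$, which accounts for the triple intersections seen in [4].

*Conclusion.* The alternation of mobility bands in 1D is a finite-size effect. In a shallow lattice the bands shrink linearly and close at the norm (4). At finite depth, large odd and even QDs are simultaneously stable and pinned, and their energy difference no longer measures the barrier.

We have not shown that the exceptional set in Theorem 3(c) is empty, so an individual depth such as $V_0=2$ is not certified. Inside the bands we prove translational instability, but not the subsequent long-range motion. Termination of the bands in 2D remains open.

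## Data availability

No simulations were performed and no data were generated.

## Supplementary material

Throughout, $q=W-\mu_*$, and $c,C$ are positive constants.

### S1. Bulk liquid and proof of Theorem 3(a)

Because of the term $-2|u|^3$, the value $\mu_*$ lies strictly below the linear spectrum. Minimizing sequences for $E/N$ on the half-cell therefore do not shrink to zero, and the quartic term keeps them bounded. So minimizers exist. Each half-cell contributes a nonnegative amount to $\Omega$, which vanishes only on zero and on minimizers.

We use the identity
$$\Omega[\max(u_1,u_2)]+\Omega[\min(u_1,u_2)]=\Omega[u_1]+\Omega[u_2]. \tag{7}$$
It shows that the maximum of two minimizers is a minimizer and so solves (2). By uniqueness for (2), distinct positive minimizers never meet.

Now assume the hypotheses of Theorem 3(a). Put $h=\ell/2$ and let $p$ be the largest minimizer. Decreasing rearrangement on $[0,h]$ preserves $N$ and does not increase $E$, so $p$ is nonincreasing. Any other positive minimizer has the form $pv$ with $0<v<1$.

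Equation (2) and $\Omega[p]=0$ give $\int p^3=\int p^4=:P$. Hölder's inequality then gives $\int p^2\le h$. The function $\beta(x)=\int_x^hp^3(1-p)$ is nonnegative and vanishes at both ends. Put $y=v(1-v)$, $T^2=\int p^2v'^2$ and $Y^2=\int p^4y^2$. Using (2) and integrating by parts,
$$\Omega[pv]=T^2+Y^2+\int(p^3-p^4)(3v^2-2v^3)=T^2+Y^2+6\int\beta yv' .$$

For $p\le1$ we have $p(1-p)\le\frac14$ and $p(1-p)^2\le\frac4{27}$. Monotonicity of $p$ and the Cauchy-Schwarz inequality give
$$\beta\le\frac{p^2(h-x)}4,\qquad \beta^2\le\frac{4P}{27h}\,p^2(h-x)^2 .$$
Likewise, $\omega(x)=P^{-1}\int_x^hp^4$ satisfies $\omega\le(h-x)/h$ and $\omega\le p^2(h-x)/P$.

The mean $\bar y=P^{-1}\int p^4y$ obeys $|\bar y|\le Y/\sqrt P$, and
$$y(x)-\bar y=\int_0^x(1-\omega)y'-\int_x^h\omega y'.$$
Since $|y'|\le|v'|$,
$$|y(x)-\bar y|^2\le T^2\Big[\frac{x}{p(x)^2}+\frac{(h-x)^3}{3Ph}\Big].$$
Combining these bounds,
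$$\|\beta y/p\|_{L^2}\le\frac{2h}9Y+\Big(\frac1{192}+\frac2{243}\Big)^{1/2}h^2T\le\frac{2h}9Y+\frac{h^2}8T .$$
Therefore
$$\Omega[pv]\ge\big(1-\tfrac34h^2\big)T^2-\tfrac43hTY+Y^2 .$$
This form is positive definite for $h^2<36/43$, which includes $\ell\le1.8$. Hence $p$ is unique.

For arbitrary $y$, the quadratic form of $L_+[p]$ at $py$ is $\int(p^2y'^2+p^4y^2-6\beta yy')$. The same estimate shows that it is positive definite. ∎

### S2. Walls and the energy barrier

Let the lattice be regular. On each half-cell $I$, for $u\ge0$,
$$\Omega_I[u]\ge c\,\min\big(\|u\|^2_{H^1(I)},\ \|u-p\|^2_{H^1(I)}\big). \tag{8}$$
Near $0$ and $p$ this follows from nondegeneracy, for large $u$ from coercivity, and elsewhere from compactness.

If $u$ is close to $0$ or $p$ at the end of a half-cell, we may *cut* it there. This means joining it to that state across the next half-cell and continuing by that state. The added part of $\Omega$ is small.

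**Lemma 1.** *Let $u_i\ge0$ be walls with $\Omega[u_i]\to\sigma$ whose uniform distances on $[-\ell,\ell]$ from $0$ and from $p$ are bounded below. Then a subsequence converges in $H^1$ to a minimal wall.*

*Proof.* By (8), a subsequence has a local limit $u$ with $0<\Omega[u]\le\sigma$, and $u$ tends to $0$ or $p$ at each end. Suppose $u$ does not run from $p$ to $0$. Then $u_i$ contains a further passage from $p$ to $0$ far away. By cutting, that passage costs at least $\sigma-o(1)$, which forces $\Omega[u]=0$, a contradiction. So $u$ is a minimal wall. No energy is lost in the limit, and (8) gives convergence in $H^1$. ∎

Shifting a minimizing sequence shows that minimal walls exist. By (7), they solve (2), lie strictly between $0$ and $p$, and do not meet one another.

**Lemma 2.** *As $N\to\infty$, every $u\in H^1$ of norm $N$ has $\Omega\ge2\sigma-o(1)$. If the lattice is pinning, there is $\eta>0$ such that, for large $N$, $\Omega\ge2\sigma+2\eta$ whenever $|u|=s_*$ at some site.*

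*Proof.* Replace $u$ by $|u|$, and consider a sequence with bounded $\Omega$ and $N\to\infty$. By (8), the number of half-cells on which $u$ is nearer to $p$ than to $0$ diverges. On one of them the distance to $p$ tends to zero. Cutting there produces a wall and a reflected wall, of total energy $\Omega[u]+o(1)$. This proves the first claim.

If the second claim failed, a shift and possibly a reflection would give a minimizing sequence of walls equal to $s_*$ at $x=0$. By Lemma 1, some minimal wall would take this value, contrary to the choice of $s_*$. ∎

### S3. Droplets built from two walls and proof of Theorem 2

Let $w$ be a minimal wall, shifted so that it is close to $p$ on $x\le0$, and put $s_0=w(0)$. Let $p_\mu$ be the periodic solution that continues $p$, and let $\nu(\mu)$ be its norm per period. Then $\nu'=2\int_0^\ell p_\mu L_+^{-1}p_\mu>0$. We allow $W$ to depend linearly on a parameter $\varepsilon$.

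For nearby $(s,\mu,\varepsilon)$ we solve (2) with $u(0)=s$ on two intervals:

- on $[0,\infty)$, with $u$ decaying and close to $w$;
- on $[-j\ell/2,0]$, with $u$ close to $p_\mu$ and $u'=0$ at the left end, where $j$ is a large integer or $\infty$.

With a Dirichlet condition at $0$, both linearizations are positive definite, uniformly in $j$. For the first this follows from $L_+[w]\ge0$ on the line, and for the second from regularity. Positivity survives insertion of a weight $e^{c|x|}$ with small $c$.

The contraction principle therefore gives locally unique solutions. They are analytic in a complex parameter neighbourhood independent of $j$, and $|u-p_\mu|\le Ce^{cx}$ on the left. The solution for $j=\infty$ violates the boundary condition at $-j\ell/2$ by $O(e^{-cj})$. Hence the solutions converge at this rate, and so do their parameter derivatives, by Cauchy's estimates.

Put $D_j=u'(0^+)-u'(0^-)$ and $J=\partial_su$. The maximum principle gives $J>0$, and Green's formula gives
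$$\partial_\mu D_j=\int Ju>0,\qquad \partial_\varepsilon D_j=-\int Ju\,\partial_\varepsilon W. \tag{9}$$
Thus $D_j=0$ defines a curve $\mu=m_j(s)$. Reflection about $-j\ell/2$ turns each solution on it into a QD, which is odd for even $j$ and even for odd $j$. Writing $m=m_\infty$, we have, with all derivatives,
$$\mu=m(s)+O(e^{-cj}),\qquad N=j\nu(\mu)+\rho(s)+O(e^{-cj}), \tag{10}$$
where $\rho$ is analytic and independent of $j$.

A symmetric perturbation is a multiple of $J$ plus a function vanishing at $x=0$. These two parts are orthogonal for the form of $L_+$, and the form is positive on the second. So $L_+$ has at most one nonpositive symmetric eigenvalue, and its lowest eigenvalue has the sign of
$$d_j=-\partial_sD_j=m_j'\int Ju .$$
In particular, $m_j'>0$ implies stability.

For antisymmetric perturbations, replace $J$ on the left by the solution of the linearized equation that vanishes at the centre of the QD. The lowest antisymmetric eigenvalue has the sign of the resulting number
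$$\tilde d_j=d_\infty+O(e^{-cj}). \tag{11}$$

*Proof of Theorem 2.* By Lemma 1, the values of minimal walls at $x=0$ form a closed subset of $(0,p(0))$. By pinning it has a boundary point. Take $w$ to be a shift of the corresponding wall.

For $j=\infty$ and $\mu=\mu_*$ we have $\partial_s\Omega=-2D_\infty$. If this vanished identically, the glued functions would be minimal walls. Since $J>0$, they would cover a neighbourhood of $w(x)$ at each $x$, contrary to our choice. So the analytic function $\Omega(s)$ has a strict minimum at $s_0$. By (9),
$$m(s)-\mu_*\sim c\,(s-s_0)^a$$
with $c>0$ and an odd integer $a$.

Given a large $N$, choose $j$ of either parity so that $N$ exceeds the norm at $s=s_0$ by an amount in $[1,C]$. By (10), the norm $N$ is attained at some $s_j>s_0$ with $s_j\to s_0$, and $m(s_j)-\mu_*$ is of exact order $1/j$. Then $m'(s_j)\ge c/j\gg e^{-cj}$, so this QD is stable.

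Its bulk contributes $jO(j^{-2})$ to $\Omega$, and each edge contributes $\sigma+o(1)$. With Lemma 2, this proves (b) and shows that $E_{\min}=\mu_*N+2\sigma+o(1)$.

A solution as in (a) therefore has $\Omega<2\sigma+2\eta$ at all times. By Lemma 2, $|u|$ never equals $s_*$ at a site. By continuity in time, the occupied set is constant. It is nonempty because $|u|$ is close to $p$ on some half-cell. ∎

### S4. Proof of Theorem 1

*Bounded $R$.* At $\varepsilon=0$ the zero mode $u'$ has one node. So on symmetric functions $L_+$ is invertible and has one negative eigenvalue. Also $dN/d\mu<0$. Both families persist for small $\varepsilon$ with these properties, and their stability is decided by the lowest antisymmetric eigenvalue.

From $L_+u'=-W'u$, this eigenvalue is
$$\pm\frac{\varepsilon K^2}{2\|u'\|^2}\int u^2\cos Kx\,dx+O(\varepsilon^2),$$
where $u$ is given by (3) and the upper sign refers to odd QDs. Differentiate the standard integral
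$$\int\frac{\cos Kx\,dx}{\cosh kx+\cosh kR}=\frac{2\pi\sin KR}{k\sinh kR\,\sinh(\pi K/k)}$$
in $R$ at fixed $k$, and then use $k\coth kR=1$. This gives
$$\int u^2\cos Kx\,dx=\frac{2\pi\sqrt{1+K^2}\,\sin(KR-\theta)}{\sinh(\pi K/k)} .$$
The zeros $R_n$ are simple, which proves (5) for bounded $n$.

*Large $R$.* Apply S3 near $W=0$, where $p=1$, $\mu_*=-1$, and the minimal walls are $w=1/(1+e^{x-X})$. Use $X$ in place of $s$, let it range over two periods, and put $R=j\ell/2+X$. By local uniqueness, the pieces with $j$ of equal parity join each other and the family found above.

The substitution $x\mapsto w$ gives
$$\int e^{iKx}(-w^2)'dx=e^{iKX}\,\Gamma(2-iK)\Gamma(1+iK)=Ae^{i(KX-\theta)},\qquad A=\frac{\pi K\sqrt{1+K^2}}{\sinh\pi K}.$$
Since $J\propto-w'$ at $\varepsilon=0$, equations (9) and (10) yield
$$\mu=-1\mp\varepsilon A\cos(KR-\theta)+O(\varepsilon^2+e^{-cR}). \tag{12}$$
Moreover, $\nu=\ell\,[1+2(\mu+1)+O((\mu+1)^2+\varepsilon^2)]$ and $\rho=2(X-1)+O(\varepsilon)$. Hence
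$$N=2(R-1)+4R(\mu+1)+O(\varepsilon+R\varepsilon^2+e^{-cR}), \tag{13}$$
$$\frac{dN}{dR}=2+j\nu'(\mu)\frac{d\mu}{dR}+O(\varepsilon+e^{-cR}). \tag{14}$$

At $\varepsilon=0$ we have $\tilde d_j=0$ exactly, by translation invariance. Dividing (11) by $\varepsilon$ and using analyticity, we find that $\tilde d_j$ is a positive multiple of
$$\pm\sin(KR-\theta)+O(\varepsilon+e^{-cR}). \tag{15}$$
Both (12) and (15) may be differentiated in $R$. The QD is unstable where (15) is negative.

Suppose (15) is positive. Then $d\mu/dR\ge-Ce^{-cR}$ by (11), so $dN/dR>0$ by (14). If $d\mu/dR>0$, the QD is stable. Otherwise $f=\partial_Ru$ satisfies $L_+f=(d\mu/dR)u$, $\langle f,u\rangle>0$ and $\langle f,L_+f\rangle\le0$. A nonpositive direction orthogonal to $u$ would span with $f$ a two-dimensional nonpositive subspace. This is impossible, so the QD is again stable.

The stable arcs thus end at $R=R_n+O(\varepsilon+e^{-cR})$. Since $2\varepsilon A=\ell/2N_*$, equations (12) and (13) give (5). To obtain uniformity, first place the boundary between the two ranges at large $R$, and then let $\varepsilon\to0$.

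The gap between stable arcs $n-1$ and $n+1$ has length $N_{n+1}-N_n-\ell N_n/N_*+o(1)$. For $N>C/\varepsilon$ with $C$ large, (10) shows that a stable arc has length at least $c\varepsilon N$, while successive arcs start $O(1)$ apart. So no further gaps occur. This proves (b).

Finally, (12) and (14) give
$$\tfrac12\,\frac{dN}{dR}=1+o(1)\pm\frac{\pi N}{2N_*}\,[\sin(KR-\theta)+o(1)] .$$
This first becomes negative at $N=(2/\pi+o(1))N_*$. From there on it is negative in the middle of each unstable arc, where $d\mu/dR<0$ as well. This proves (c). ∎

### S5. Proof of Theorem 3(b)

Suppose the lattice is regular, satisfies (6), and is not pinning. We show that $q\equiv1$.

Consider complex solutions of (2) at $\mu=\mu_*$. By the stable manifold theorem, those decaying at $+\infty$ form a holomorphic family $u(x;z)\sim z\varphi(x)$. Those tending to $p$ at $-\infty$ form a holomorphic family with $u-p\sim\zeta\chi(x)$. Here $\varphi$ and $\chi$ are positive Floquet solutions of the linearized equations. A shift by one period multiplies $z$ and $\zeta$ by fixed positive factors.

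Since there is no pinning, the minimal walls are exactly the solutions with $z>0$, or equivalently with $\zeta<0$. They are disjoint and fill the region $0<u<p(x)$. Moreover $\partial_zu>0$, because it is a nonnegative, nontrivial solution of a linear second-order equation.

**Step 1. Each wall crosses $\frac12$ once, with negative slope.** Along a wall, $r=u'/u+1-u$ satisfies
$$r'=q-1+(2-3u-r)r .$$
Testing $\Omega$ with $u\equiv1$ gives $\bar q\ge1$, so $q-1\ge W-\overline W$.

As $x\to\infty$, $r$ approaches the periodic function $r_0=1+\varphi'/\varphi$, whose mean is below 1. Suppose $r_0>0$ everywhere. While $r_0\le2$ we have $r_0'\ge W-\overline W$. Integrating leftwards from a minimum and using (6) gives $r_0<\frac32$ everywhere. Then $r_0'$ has positive mean, which is impossible. So $\liminf_{x\to\infty}r\le0$.

While $u\le\frac12$ and $0\le r\le\frac12$, we again have $r'\ge W-\overline W$. By (6), $r<\frac12$ on $[x_1,\infty)$, where $x_1(z)$ is the last point with $u=\frac12$. Thus $u'=u(u-1+r)<0$ there.

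It follows that $x_1(z)$ is continuous, and by periodicity it takes every real value. Since walls are disjoint, every crossing of $\frac12$ is the last crossing of its wall. This proves the claim and shows that $p>\frac12$.

**Step 2. A universal bound.** Put $M=|u|+|u'|^{1/2}$. Suppose that on $[x-d,x+d]$, with $d\le1$, we have $\mathrm{Im}\,u\ge0$ and $\mathrm{Re}\,u-\frac12$ does not change sign. Then
$$M(x)\le C/d. \tag{16}$$

We use a rescaling argument as in [22]. If (16) fails along a sequence, choose the points $x_i$ that maximize $M$ times the distance to the ends of the interval, and put $M_i=M(x_i)$. A subsequence of $u(x_i+t/M_i)/M_i$ converges to a bounded nonzero solution of $U''=2U^3$ on $\mathbb R$, with values in one closed quadrant.

The function $\mathrm{Im}(\bar UU')=|U|^2(\arg U)'$ has derivative $4|U|^2\,\mathrm{Re}\,U\,\mathrm{Im}\,U$, so it is monotone. It must vanish identically, since otherwise $\arg U$ would be unbounded. Hence $U$ is real or purely imaginary. Then $|U|$ is bounded and either convex or concave on $\mathbb R$, which forces $U=0$. This contradiction proves (16).

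**Step 3. Complex solutions reach the line $\mathrm{Re}\,u=\frac12$.** Write $u=a+ib$. For a real solution $w$, the quantity $B_w=\mathrm{Im}[(\bar u-w)(u'-w')]$ satisfies
$$B_w'=|u-w|^2\,b\,(4a+2w-3). \tag{17}$$

Let $z$ lie in the open upper half-plane $\mathbb H$. Follow $u(x;z)$ leftwards from $+\infty$ for as long as it exists and $a<\frac12$. While $b>0$, (17) with $w=0$ shows that $B_0=|u|^2(\arg u)'$ is positive and grows leftwards. So $\arg u$ decreases from $\arg z<\pi$.

At a first zero of $b$ we would therefore have $0<u\le\frac12$. The wall $w$ through that point is below $\frac12$ to its right. Then (17) gives $B_w>0$ at the point, although $u=w$ there. Hence $b$ stays positive.

Suppose $M$ is unbounded. Rescale as in Step 2 at points where $M$ reaches record values. The limit is a nonzero solution $U=Ye^{i\vartheta}$ on a half-line, where $Y\ge0$ and $\vartheta$ is the limit of $\arg u$. Since $\mathrm{Re}\,U\le0$, we have $\pi/2\le\vartheta<\pi$. The equation forces $\vartheta=\pi/2$ and $Y''=-2Y^3$. Every nonzero solution of this equation changes sign on any half-line, a contradiction.

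So $u$ is bounded, and $\arg u$ eventually decreases at a rate bounded below. Hence $a=\frac12$ is reached at a finite *hitting point*, where $b>0$. For the wall $w$ that crosses $\frac12$ at this point, (17) gives $0<B_w=-b(a'-w')$. Thus $a'<w'<0$, and the crossing is transversal.

The same argument applies to $\zeta\in\mathbb H$, moving rightwards while $a>\frac12$. Now (17) is positive for $w=p$ and for walls above $\frac12$, and $\arg(u-p)$ increases. These solutions also have a finite transversal hitting point, with $b>0$ up to it.

**Step 4. If the hitting points of solutions with $\zeta_i\in\mathbb H$ are bounded, so are the $\zeta_i$.** Otherwise, shift by periods so that a subsequence of the $\zeta_i$ converges to some $\zeta\ne0$. The hitting points then tend to $+\infty$. By (16), the solution with parameter $\zeta$ is bounded on $\mathbb R$ and has $a\ge\frac12$.

Step 1 excludes $\zeta<0$, and Step 3 excludes $\zeta\in\mathbb H$. For $\zeta>0$, the difference $f=u-p$ satisfies
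$$-L_+[p]f=(6p-3)f^2+2f^3>0 .$$
So $f/\chi$ increases and $f$ is unbounded, which excludes this case too.

**Step 5. The connection persists for all $z\in\mathbb H$.** Call $z\in\mathbb H$ *good* if $u(\cdot\,;z)$ is also a solution with parameter $\zeta\in\mathbb H$, and its two hitting points coincide.

Near any solution joining $p$ to $0$, the deviation of $u(\cdot\,;z)$ from the local unstable manifold of $p$, measured at a fixed point far to the left, is holomorphic in $z$. It vanishes for $z>0$, where also $d\zeta/dz>0$. A single transversal crossing persists under perturbation. So all $z\in\mathbb H$ near the positive axis are good.

Let $z\in\mathbb H$ be a limit of interior points of the good set. Their hitting points converge, by Step 3. By Step 4 and (16), $z$ is good. Step 4 also bounds $\zeta$ for all nearby good points, so the deviation vanishes at each of them. It therefore vanishes identically near $z$, and $z$ is an interior point. Since $\mathbb H$ is connected, every $z\in\mathbb H$ is good.

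**Step 6. Boundary values are real.** For each $x$, the function $u(x;\cdot)$ now maps $\mathbb H$ holomorphically into $\mathbb H$. It is analytic and real at every $z\ge0$.

For $z_0<0$ the solution is negative, and $|u|/\varphi$ grows leftwards. By (16), it blows up at a finite point $x_0(z_0)$. The difference $f$ of two such solutions satisfies $f''=(q+\text{positive})f$ and decays at $+\infty$, so it never vanishes. Hence $x_0$ is monotone in $z_0$.

Let $z_i\in\mathbb H$ tend to $z_0$. No limit of their hitting points lies to the right of $x_0$, by continuous dependence. None lies to the left, by (16). So the hitting points tend to $x_0$, and by Step 4 a subsequence of the $\zeta_i$ converges to some $\zeta$.

On $x<x_0$ the solutions converge to the one with parameter $\zeta$, and it has $a\ge\frac12$ there. If $\zeta\in\mathbb H$, Step 3 makes this solution regular at $x_0$, which contradicts the blow-up. So $\zeta$ is real. Thus $\mathrm{Im}\,u(x;z)\to0$ as $z\to z_0$, for every $x\ne x_0(z_0)$.

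**Step 7. Conclusion.** For all but countably many $x$, at most one $z_0$ has $x_0(z_0)=x$. The measure in the Herglotz representation of $u(x;\cdot)$ is then supported on at most one point. Also $u\sim z\varphi$ at $z=0$, and $u\to p$ as $z\to+\infty$. Therefore
$$\frac1{u(x;z)}=\frac1{p(x)}+\frac1{z\varphi(x)} ,$$
and by continuity this holds for all $x$.

Eliminating $z$ gives $u'=\gamma_1(x)u+\gamma_2(x)u^2$ for all walls. Hence
$$u''=(\gamma_1'+\gamma_1^2)u+(3\gamma_1\gamma_2+\gamma_2')u^2+2\gamma_2^2u^3 .$$
Comparison with (2) gives $\gamma_2^2=1$, then $\gamma_1\gamma_2=-1$, and finally $q\equiv1$. So $W$ is constant. ∎

### S6. Proof of Theorem 3(c)

By part (a), the lattice is regular for every $\varepsilon\ge0$. Condition (6) reads $\varepsilon<K/4$, which gives the first claim.

The pair $(p,\mu_*)$ is continuous in $\varepsilon$, by uniqueness and compactness. It is analytic by the implicit function theorem, since $L_+[p]$ is invertible and the $\mu$-derivative of $E-\mu N$ per cell is $-\nu\neq0$. The proof of Lemma 1 also applies to minimal walls for a convergent sequence of depths. Hence the set $\mathcal E$ of non-pinning depths is closed.

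Let $\varepsilon_0$ be an accumulation point of $\mathcal E$. Choose a compact interval $I$ just below $p(0)$ such that every minimal wall at $\varepsilon_0$ has a shift whose value at $0$ lies in the interior of $I$. By S3, the function $D(s,\varepsilon)=D_\infty(s,\mu_*(\varepsilon),\varepsilon)$ is analytic for $s\in I$ and $\varepsilon$ near $\varepsilon_0$.

By Lemma 1 and local uniqueness, minimal walls at nearby depths with $w(0)\in I$ are among the glued solutions. So $D(\cdot,\varepsilon)\equiv0$ for nearby $\varepsilon\in\mathcal E$. By analyticity, this holds for all $\varepsilon$ near $\varepsilon_0$.

For each such $\varepsilon$, the glued solutions form a continuous family of walls of equal energy that contains a wall and its shift by one period. By Lemma 1, the family contains a minimal wall, so all its members are minimal. Their shifts take every value in $(0,p(0))$ at $x=0$. Thus a neighbourhood of $\varepsilon_0$ lies in $\mathcal E$.

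The accumulation points of $\mathcal E$ therefore form an open and closed subset of $[0,\infty)$. This subset misses $(0,K/4)$, so it is empty. ∎
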